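\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hk}{\hat{k}}
\newcommand{\zin}{z^{\mathrm{in}}}
\newcommand{\zout}{z^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Periodic orbits born from heteroclinic cycles of vector fields in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit Floquet exponents of the periodic orbits created by $C^r$-small perturbations, $2\le r\le\infty$, of a homoclinic or heteroclinic cycle of a vector field in any dimension. The cycle may contain equilibria and periodic orbits of different indices, and its connections may be arbitrarily degenerate. We assume only that the eigenvalues of the saddles are generic. The limit exponents form an explicit polytope, the same for every $r$. As consequences, we obtain a necessary and sufficient condition for the birth of attracting periodic orbits, and we show how many multipliers can be prescribed exactly. An example shows that the description fails for heteroclinic networks that are not cycles.
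\end{abstract}

\section{Introduction}

A cycle of saddles and connecting orbits is one of the basic sources of periodic motion. When the connections are broken, closed orbits appear nearby, and the first thing one wants to know about them is their stability. For a loop in the plane this is decided by the divergence at the saddle. In higher dimension the answer has been worked out one configuration at a time.

In \cite{Sh}, Shilnikov proved that a loop of an equilibrium with one unstable direction and negative saddle quantity gives birth to an attracting periodic orbit. Ovsyannikov and Shilnikov \cite{OS1,OS2} found the conditions under which such orbits appear near a generic loop of a saddle-focus. Degenerate loops, such as orbit flips and inclination flips, and cycles with few saddles are the subject of a large literature, organized by codimension and surveyed in \cite{HS}.

In \cite{Tu}, Turaev considered arbitrary cycles. Using strong invariant foliations and estimates on volumes, he bounded the numbers of positive, zero and negative Lyapunov exponents of the orbits that a cycle can generate. This raised the converse problem: are obstructions of these two kinds the only ones? Gonchenko, Shilnikov and Turaev \cite{GST} answered it for a generic homoclinic tangency of one periodic orbit. Turaev and Zelik \cite{TZ} produced periodic orbits with many multipliers of modulus one from a special class of loops.

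For diffeomorphisms in the $C^1$ topology the picture is complete. Bonatti, D\'iaz and Pujals \cite{BDP} showed that lack of domination generates sinks or sources, and Bochi and Bonatti \cite{BB} described all Lyapunov spectra that can be obtained by perturbing a sequence of periodic orbits. Their perturbations are spread along the whole orbit and are not small in $C^2$.

In \cite{Go}, Gourmelon announced $C^r$ versions of these theorems for cycles of diffeomorphisms, including a proof of Turaev's conjecture that a homoclinic tangency generates sinks or sources unless it is volume hyperbolic. This is the closest earlier work. It gives sketches of proofs, and it concerns diffeomorphisms, where there are no equilibria.

Our aim is to solve the converse problem for cycles of flows, equilibria included, when the saddles have generic eigenvalues. Equilibria change the problem in three ways. The direction of the flow must be an eigenvector of the monodromy with eigenvalue one, so position and derivative cannot be perturbed independently. Two eigenvalues of each equilibrium merge into a single Floquet exponent, at a place that depends on its index. Finally, a connection can be degenerate because it lies in a strong stable or unstable manifold. We show that all limit exponents are nevertheless described by one polytope (Theorem \ref{main}).

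As a consequence, one inequality decides whether a cycle generates attracting periodic orbits (Corollary \ref{sinks}). We also prescribe multipliers exactly (Theorem \ref{exact}). When all the saddles are periodic, the description of the exponents is the one announced in \cite{Go}, and for that case we claim only the proof.

The method is to control the characteristic polynomial of the monodromy through its leading terms, an idea used in \cite{GST,TZ}. We also align the rotation blocks of the saddles by choosing the time spent near them, as Bonatti and Viana \cite{BV} and Bezerra and Moreira \cite{BM} did in order to obtain real eigenvalues.

Section \ref{s.def} contains the definitions and statements, and Section \ref{s.not} collects the linear algebra. In Section \ref{s.red} we bring the vector field to a normal form and state the main technical step, Proposition \ref{key}. The results are deduced from it in Section \ref{s.proofs}, and it is proved in Section \ref{s.key}.

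\section{Definitions and main results}\label{s.def}

Fix $r\in[2,\infty]$. Let $X$ be a $C^r$ vector field, with flow $\phi^t$, on a compact manifold $M$ of dimension $d+1\geq2$. At a regular point $x$ put $N_x=T_xM/\R X(x)$, and let $\psi^t$ be the flow induced by $D\phi^t$ on these quotients. The \emph{multipliers} of a periodic orbit $o$ of period $\pi$ are the $d$ eigenvalues $\mu_j$ of $\psi^\pi$. We denote by $\chi(o)\in\R^d$ the vector of the \emph{Floquet exponents} $\pi^{-1}\log|\mu_j|$, in non-increasing order. For $\tau\in\R^d$ and $0\le k\le d$ we write $S_k(\tau)=\tau_1+\dots+\tau_k$.

A \emph{saddle} is a hyperbolic equilibrium or periodic orbit that is neither attracting nor repelling. A \emph{connection} from $\sigma$ to $\sigma'$ is a regular non-periodic orbit in $W^u(\sigma)\cap W^s(\sigma')$. A \emph{cycle} $\Gamma$ is a union of saddles $\sigma_1,\dots,\sigma_n$ and pairwise distinct connections $\gamma_i$ from $\sigma_i$ to $\sigma_{i+1}$, where $\sigma_{n+1}=\sigma_1$. The saddles may repeat, so any finite union of loops of one saddle is a cycle. Our only assumption is the following open and dense condition on the saddles.
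\begin{itemize}
\item[(H)] The eigenvalues of each equilibrium of $\Gamma$ are simple, and two of them have the same real part only if they are complex conjugate. The same holds for the multipliers of each periodic saddle, with modulus in place of real part.
\end{itemize}

Let $\sigma$ be an equilibrium whose eigenvalues have real parts
\[
\alpha_1\ge\dots\ge\alpha_u>0>\alpha_{u+1}\ge\dots\ge\alpha_{d+1}.
\]
We define
\[
\chi(\sigma)=(\alpha_1,\dots,\alpha_{u-1},\ \alpha_u+\alpha_{u+1},\ \alpha_{u+2},\dots,\alpha_{d+1})\in\R^d ,
\]
and we put $\hk=k$ for $k<u$ and $\hk=k+1$ for $k\ge u$. For a periodic saddle $\sigma$ we put $(\alpha_1,\dots,\alpha_d)=\chi(\sigma)$ and $\hk=k$. In both cases $\chi(\sigma)$ is non-increasing and $S_k(\chi(\sigma))=\alpha_1+\dots+\alpha_{\hk}$.

For $0<k<d$, we say that $\sigma$ has a \emph{gap at $k$} if $\alpha_{\hk}>\alpha_{\hk+1}$. If $\sigma$ is an equilibrium with a gap at $k$, define, at regular points of $W^u(\sigma)$ and of $W^s(\sigma)$ respectively,
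\begin{align*}
F_k^+(x)&=\{v\in T_xM:\ \limsup_{t\to+\infty}t^{-1}\log\|D\phi^{-t}v\|\le-\alpha_{\hk}\},\\
F_k^-(x)&=\{v\in T_xM:\ \limsup_{t\to+\infty}t^{-1}\log\|D\phi^{t}v\|\le\alpha_{\hk+1}\}.
\end{align*}
The first space has dimension $\hk$ and the second has codimension $\hk$. Let $E_k^\pm(x)$ be their images in $N_x$. For a periodic saddle we define $F_k^\pm=E_k^\pm\subset N_x$ by the same formulas, with $\psi$ in place of $D\phi$. At an equilibrium we have $X\in F_k^+$ for $k\geq u$ and $X\in F_k^-$ for $k<u$. Hence in all cases $\dim E_k^+\le k$ and $\dim E_k^-\le d-k$.

An index $0<k<d$ is \emph{rigid} if every saddle of $\Gamma$ has a gap at $k$ and
\[
E_k^++E_k^-=N\quad\text{along every connection of }\Gamma .
\]
Otherwise it is \emph{free}. The indices $0$ and $d$ are counted as rigid. Rigidity is a form of domination, in the spirit of the extended linear Poincar\'e flow of \cite{LGW}. An index can be free for three reasons:
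\begin{itemize}
\item a saddle has a pair of non-real eigenvalues at that place;
\item one of the dimensions of $E_k^\pm$ drops (an orbit flip);
\item $E_k^+$ and $E_k^-$ intersect (an inclination flip or a tangency).
\end{itemize}

Let $\cP(\Gamma)$ be the set of non-increasing vectors $\tau\in\R^d$ for which there is $\nu$ in the convex hull of $\chi(\sigma_1),\dots,\chi(\sigma_n)$ such that
\begin{equation}\label{polytope}
S_k(\tau)\le S_k(\nu)\ \text{ for all } k,\qquad S_k(\tau)=S_k(\nu)\ \text{ for all rigid } k .
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be a cycle of $X$ satisfying {\rm(H)}.
\begin{enumerate}
\item Suppose that $X_l\to X$ in the $C^1$ topology, and that $o_l$ is a periodic orbit of $X_l$ contained in the $\varepsilon_l$-neighborhood of $\Gamma$, with $\varepsilon_l\to0$. Then every limit point of $\chi(o_l)$ belongs to $\cP(\Gamma)$.
\item For every $\tau\in\cP(\Gamma)$ there are vector fields $X_l\to X$ in the $C^r$ topology, with periodic orbits $o_l\to\Gamma$ in the Hausdorff topology, such that $\chi(o_l)\to\tau$. Each $o_l$ follows every connection exactly once.
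\end{enumerate}
\end{theorem}

\begin{corollary}\label{sinks}
Assume {\rm(H)}, and let $m$ be the smallest positive rigid index. The following are equivalent.
\begin{enumerate}
\item For every neighborhood $U$ of $\Gamma$, there are vector fields arbitrarily $C^r$-close to $X$ with a hyperbolic attracting periodic orbit in $U$.
\item Some saddle $\sigma$ of $\Gamma$ satisfies $S_m(\chi(\sigma))\le0$.
\end{enumerate}
\end{corollary}

For a loop in dimension three with $u=1$ this contains the classical conditions. If the index $1$ is rigid, the criterion is that the saddle quantity $\alpha_1+\alpha_2$ be non-positive. If it is free, the criterion is that the divergence $\alpha_1+\alpha_2+\alpha_3$ be non-positive.

\begin{theorem}\label{exact}
Assume {\rm(H)}. Let $\nu$ belong to the convex hull of the vectors $\chi(\sigma_i)$, and put
\[
I(\nu)=\{k:\ S_k(\nu)>S_j(\nu)\text{ for every rigid }j\}.
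\]
Let $Q$ be a real monic polynomial of degree $\#I(\nu)$ with $Q(0)\ne0$. Then there are vector fields arbitrarily $C^r$-close to $X$ with a periodic orbit, arbitrarily close to $\Gamma$, whose multipliers include all the roots of $Q$, with their multiplicities.
\end{theorem}

\begin{remark}
Suppose that $\Gamma$ has only one saddle $\sigma$, that $\nu=\chi(\sigma)$, and that the numbers $S_k(\nu)$ are distinct. Then $\#I(\nu)$ is exactly the largest number of multipliers of modulus one that can appear near $\Gamma$. Indeed, if $\tau\in\cP(\Gamma)$ has $h$ zero coordinates, then $S_k(\tau)$ is maximal at $h+1$ indices. At these indices \eqref{polytope} gives $S_k(\nu)\ge S_j(\nu)$ for all rigid $j$, so at least $h$ of them lie in $I(\nu)$.
\end{remark}

The definitions of rigid indices and of $\cP$ make sense for any finite network of saddles and connections. However, it is essential that the network can be traversed using each connection once.

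\begin{example}\label{network}
There is a network in dimension five, with two equilibria satisfying {\rm(H)} and three connections, which is the union of two cycles and for which some vector of $\cP$ is not a limit of Floquet exponents of nearby periodic orbits. This holds even for $C^1$ perturbations.
\end{example}

We do not treat saddles that violate (H), and we do not determine the exact set of exponents for general networks.

\section{Notation and matrix lemmas}\label{s.not}

We write $e_1,e_2,\dots$ for the canonical basis, $e_{[k]}=e_1\wedge\dots\wedge e_k$, and $e_{[k]}^*$ for the dual coordinate. For a $d\times d$ matrix $B$, let $\Delta_k(B)$ be its upper left $k\times k$ minor and let $c_k(B)=\tr\wedge^kB$. The characteristic polynomial of $B$ is $\sum_k(-1)^kc_k(B)z^{d-k}$.

\begin{lemma}\label{newton}
Let $\tau\in\R^d$ be non-increasing. Suppose that $T_l\to\infty$ and $T_l^{-1}\log|c_k(B_l)|\to S_k(\tau)$ for every $k$. Then the eigenvalues of $B_l$, ordered by non-increasing modulus, satisfy $T_l^{-1}\log|\mu_j(B_l)|\to\tau_j$.
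\end{lemma}

\begin{proof}
The coefficients grow at most exponentially in $T_l$, and the determinant decays at most exponentially. So the numbers $T_l^{-1}\log|\mu_j|$ are bounded. Let $\tau'$ be a limit point of the vector that they form. From $|c_k|\le\binom dk|\mu_1\cdots\mu_k|$ we get $S_k(\tau)\le S_k(\tau')$. Equality holds for $k=0$ and $k=d$. It also holds when $\tau'_k>\tau'_{k+1}$, because then $\mu_1\cdots\mu_k$ dominates the other terms of $c_k$. Between two consecutive indices of this kind, $S_k(\tau')$ is affine in $k$ and $S_k(\tau)$ is concave. Hence $\tau'=\tau$.
\end{proof}

\begin{lemma}\label{bruhat}
Let $B$ be an invertible real matrix and let $J\subset\{k:\Delta_k(B)=0\}$. There is a smooth family $B(\epsilon)$, $\epsilon\in\R^J$, with $B(0)$ arbitrarily close to $B$, and there are constants $a_k\neq0$, such that $\Delta_k(B(\epsilon))=a_k\epsilon_k$ for $k\in J$ and $\Delta_k(B(\epsilon))=a_k$ for $k\notin J$.
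\end{lemma}

\begin{proof}
For a permutation matrix $w$, let $C_w$ be the set of products $\ell wv$ with $\ell$ lower and $v$ upper triangular, both invertible. By Gaussian elimination, $B\in C_w$ for some $w$. Multiplication by $\ell$ and $v$ changes each $\Delta_k$ by a non-zero factor. So for $k\in J$ the permutation $w$ does not preserve $\{1,\dots,k\}$, and the transposition $s_k=(k\ k+1)$ occurs in every reduced word for $w$. Keep one occurrence of each $s_k$, $k\in J$, in such a word, and call the product $c$.

By the subword property of the Bruhat order \cite[Theorem 2.2.2]{BjBr}, one can pass from $c$ to $w$ by a chain of steps $w'\to w''$, each of which exchanges the values at two positions $i<j$ with $w'(i)<w'(j)$. Adding $t\ne0$ to the entry $(w'(i),i)$ of the matrix $w''$ gives an element of $C_{w'}$, because $\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$ is a lower triangular matrix times an upper triangular one. Therefore $C_w\subset\overline{C_c}$.

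Choose $\ell cv$ close to $B$. In the product $c$, replace the block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of each $s_k$ by $\left(\begin{smallmatrix}\epsilon_k&1\\1&0\end{smallmatrix}\right)$. The factors with index $j\ne k$ are block diagonal for the splitting $\R^k\times\R^{d-k}$, so they change $\Delta_k$ only by a sign. This gives the required family.
\end{proof}

We now express $\wedge^k\psi^t$ in terms of $D\phi^t$ near an equilibrium with $u$ unstable directions. Let $z\in\R^{d+1}$ have a non-zero coordinate $z_c$, which we call the \emph{pivot}. We identify $\R^{d+1}/\R z$ with $H=\{v:v_c=0\}$, and we call the vectors $e_j$, $j\ne c$, in their natural order, the \emph{normal basis}. Define linear maps
\[
I_k(z):\wedge^kH\to\wedge^{\hk}\R^{d+1},\qquad O_k(z):\wedge^{\hk}\R^{d+1}\to\wedge^kH
\]
as follows.
\begin{itemize}
\item For $k<u$, $I_k(z)$ is the inclusion, and $O_k(z)$ is induced by the projection onto $H$ along $z$.
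\item For $k\ge u$, $I_k(z)\xi=z\wedge\xi$, and $O_k(z)$ is the contraction with $e_c^*/z_c$.
\end{itemize}
These maps depend smoothly on $z$. If $D$ is invertible, $Dz=z'$, and $\Psi$ is the map induced by $D$ from $\R^{d+1}/\R z$ to $\R^{d+1}/\R z'$, then
\begin{equation}\label{quotient}
\wedge^k\Psi=O_k(z')\circ\wedge^{\hk}D\circ I_k(z),
\end{equation}
for any pivots of $z$ and $z'$. Near a periodic saddle we work on a cross-section. There $D=\Psi$ is the derivative of an iterate of the return map, and $I_k$, $O_k$ are the identity.

Let $p$ and $q$ be points of a connection, near its initial and final saddle respectively, and let $L:N_p\to N_q$ be given by $\psi$. Suppose that both saddles have a gap at $k$. Let $v^+$ be a multivector representing $F_k^+(p)$, and let $v^-$ be the linear form given by exterior product with $F_k^-(q)$. Take $O_k=O_k(X(p))$ and $I_k=I_k(X(q))$. The vector $O_kv^+$ vanishes if $\dim E_k^+<k$, and represents $E_k^+$ otherwise. The form $v^-\circ I_k$ is non-zero on a $k$-plane exactly when that plane and $E_k^-$ span $N_q$. Hence
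\begin{equation}\label{transverse}
v^-\big(I_k\circ\wedge^kL\circ O_k\,v^+\big)\neq0\quad\Longleftrightarrow\quad E_k^++E_k^-=N .
\end{equation}

\section{Reduction to a normal form}\label{s.red}

All our changes to a connection take place near one of its points, and they are provided by the next lemma.

\begin{lemma}\label{join}
Let $p$ and $q=\phi^T(p)$ be points of a connection, with $T>0$, and let $L=\psi^T:N_p\to N_q$. Let $V$ be a small neighborhood of a point between them. Suppose that $Y$ is $C^r$-close to $X$, that $p'$ and $q'$ are close to $p$ and $q$, and that $L':N_{p'}\to N_{q'}$ is close to $L$. Then there is a $C^\infty$ vector field $Z$ supported in $V$ such that the orbit of $p'$ under $Y+Z$ reaches $q'$, in a time close to $T$, with normal derivative $L'$. Moreover $Z\to0$ in $C^\infty$ as $(Y,p',q',L')\to(X,p,q,L)$.
\end{lemma}

\begin{proof}
Moving $q'$ slightly along its orbit, we may assume that it lies on a fixed cross-section through $q$. To a vector field and a starting point associate the pair formed by the arrival point on this section and the normal derivative.

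Consider the first variation of this pair at $(X,p)$ in the direction of a field $Z$ supported in $V$. The arrival point varies by $\int_0^T\psi^{T-t}Z(\phi^tp)\,dt$, which can be any vector. If $Z$ vanishes along the orbit, the arrival point does not vary, and the derivative varies by $\int_0^T\psi^{T-t}\,DZ(\phi^tp)\,\psi^t\,dt$, which can be any matrix. So the first variation is onto. It is continuous in the $C^1$ norm of $Z$, so it is already onto on a finite-dimensional space of $C^\infty$ fields supported in $V$. On that space the pair is a $C^1$ function of $Z$, and this function depends continuously on $(Y,p')$ in the $C^1$ sense because $r\geq2$. The inverse function theorem gives $Z$.
\end{proof}

\begin{lemma}\label{restore}
Every vector field $Y$ close enough to $X$ in $C^r$ can be modified, by adding a $C^\infty$ field supported away from the saddles, so that it has a cycle joining the continuations of $\sigma_1,\dots,\sigma_n$ with the same free indices as $\Gamma$. As $Y\to X$, the modification tends to zero and the cycle tends to $\Gamma$.
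\end{lemma}

\begin{proof}
By (H), the continuations have the same gaps as the original saddles. Fix a connection from $\sigma$ to $\sigma'$, and points $p$, $q$ on it near these saddles. The local strong stable and unstable manifolds, and the bundles $F_k^\pm$ along the local invariant manifolds, depend continuously on the vector field \cite{HPS}.

The dimension of $E_k^+(p)$ drops exactly when $\sigma$ is an equilibrium, $k<u$, and $p$ lies in the strong unstable manifold of dimension $k$. Let $W$ be the smallest strong unstable manifold containing $p$, or the whole unstable manifold if there is none. Choose $p'$ close to $p$ in the continuation of $W$. Then the nested spaces $E_k^+(p')$ have the same dimensions as the spaces $E_k^+(p)$ and are close to them. So there is an isomorphism $N_{p'}\to N_p$, close to the identity, that carries the first family onto the second. Choose $q'$ and an isomorphism $N_q\to N_{q'}$ in the same way.

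Let $L'$ be the composition of $L$ with these two isomorphisms, and apply Lemma \ref{join}. Along the new connection, the spaces $E_k^\pm$ have the same relative position as along the old one. We do this for each connection, with disjoint supports.
\end{proof}

We say that a vector field with a cycle is \emph{prepared} if it has the following properties.
\begin{enumerate}
\item It is $C^\infty$. It is linear in a chart around each equilibrium of the cycle, and the return map of each periodic saddle is linear in a chart of a cross-section.
\item In these charts the linear map that describes a passage of duration $T$ is
\[
D(T)=e^{T\alpha}R(T),\qquad e^{T\alpha}=\diag(e^{T\alpha_1},e^{T\alpha_2},\dots).
\]
Here $R(T)$ is block diagonal, with a plane rotation for each pair of non-real eigenvalues and with $1$ elsewhere. For a periodic saddle, $T$ is restricted to the even multiples of the period.
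\item For every block rotation $R$ of this form and every $\delta>0$, the admissible times $T$ with $\|R(T)-R\|<\delta$ form a set with bounded gaps.
\end{enumerate}

By Sternberg's theorem \cite{St}, a $C^\infty$ vector field is smoothly linearizable at an equilibrium if its eigenvalues satisfy no relation $\lambda_i=\sum m_j\lambda_j$ with integers $m_j\geq0$ and $\sum m_j\ge2$. The same holds at a fixed point of a diffeomorphism, with products in place of sums. Under (H) this applies as soon as the distinct numbers $\alpha_j$ of each saddle are rationally independent. By Kronecker's theorem, property 3 holds if the frequencies of each equilibrium are rationally independent, and if the rotation angles of each periodic saddle are rationally independent together with $\pi$.

These conditions hold for a dense set of $C^\infty$ fields. By Lemma \ref{restore}, $X$ is therefore a $C^r$ limit of prepared fields whose cycles converge to $\Gamma$ and have the same free indices. For prepared fields we can prescribe the characteristic polynomial of the monodromy.

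\begin{proposition}\label{key}
Let $X$ be prepared, let $\cU$ be a $C^r$ neighborhood of $X$, and let $\varepsilon>0$. There are $C>1$ and $\eta>0$ with the following property. Take any $t_1,\dots,t_n\ge C$ and put
\[
s_k=\sum_it_iS_k(\chi(\sigma_i)).
\]
For each free $k$, let $b_k$ be a continuous function of the variables $(c_j)_{j\ \mathrm{rigid}}$ such that $|b_k|\le\eta e^{s_k}$ whenever $|c_j|\le Ce^{s_j}$ for all rigid $j$.

Then some $Y\in\cU$ has a periodic orbit that is $\varepsilon$-close to $\Gamma$ in the Hausdorff distance, follows each connection once, and has period within $C$ of $\sum t_i$. The coefficients of its monodromy satisfy
\[
C^{-1}e^{s_j}\le|c_j|\le Ce^{s_j}\quad(j\text{ rigid}),\qquad c_k=b_k\big((c_j)_{j\ \mathrm{rigid}}\big)\quad(k\text{ free}).
\]
\end{proposition}

The proof is postponed to Section \ref{s.key}.

\section{Proofs of the results}\label{s.proofs}

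\paragraph{Proof of Theorem \ref{main}, part 1:}
We may assume that $\chi(o_l)\to\tau$. On each $\gamma_i$ fix points $p_i$ near $\sigma_i$ and $q_i$ near $\sigma_{i+1}$, with small cross-sections through them. If $o_l$ misses all the sections for infinitely many $l$, then for those $l$ it is the continuation of a periodic saddle $\sigma$, and $\tau=\chi(\sigma)\in\cP(\Gamma)$.

Otherwise the sections cut $o_l$ into \emph{transitions} of bounded duration, from near $p_i$ to near $q_i$, and \emph{passages}, from near some $q_i$ to near some $p_j$, where $\sigma_{i+1}=\sigma_j$. The duration of the shortest passage tends to infinity. Along a subsequence, the proportion of the period spent in passages near each saddle $\sigma$ converges to some $\theta_\sigma$. Put $\nu=\sum\theta_\sigma\chi(\sigma)$.

Let $D$ be the derivative of a passage of duration $T$ near $\sigma$. After removing a long but bounded time at each end, $D$ is a product of matrices as close as we wish to the linear part at $\sigma$. Hence, uniformly as $l\to\infty$,
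\[
\|\wedge^{\hk}D\|\le e^{TS_k(\chi(\sigma))+o(T)} .
\]
If $\sigma$ has a gap at $k$, the invariant cone fields of that gap give more:
\[
\wedge^{\hk}D=\pm e^{TS_k(\chi(\sigma))+o(T)}\,\big(v^+\otimes v^-+o(1)\big),
\]
where $v^+$ represents $F_k^+(p_j)$ and $v^-$ is the form defined by $F_k^-(q_i)$. For $k=d$ the same estimate holds for the determinant.

The speed at the ends of each passage is bounded away from zero, so the maps $I_k$ and $O_k$ in \eqref{quotient} are bounded and converge. The number of passages is negligible compared with the period. The first estimate therefore gives $S_k(\tau)\le S_k(\nu)$ for all $k$.

Now let $k$ be rigid. By the second estimate, the normalized action on $\wedge^kN$ of a transition followed by a passage is close to one of finitely many maps of rank one. By \eqref{transverse}, the product of two consecutive such maps is non-zero. So narrow cones around the lines $\wedge^kE_k^+(p_i)$ are mapped into one another, and their vectors are expanded by $e^{TS_k(\chi(\sigma))+o(T)}$ at each passage. This bounds from below the spectral radius of the $k$-th exterior power of the monodromy, and gives $S_k(\tau)\ge S_k(\nu)$. Thus $\tau\in\cP(\Gamma)$.\qed

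\paragraph{Proof of Theorem \ref{main}, part 2:}
Let $\tau$ and $\nu=\sum\theta_i\chi(\sigma_i)$ satisfy \eqref{polytope}, where $\theta_i\ge0$ and $\sum\theta_i=1$. Take prepared fields $Y_l\to X$ as in Section \ref{s.red}, and let $\nu_l\to\nu$ be the same convex combination for their saddles. Apply Proposition \ref{key} to $Y_l$, with neighborhoods shrinking as $l\to\infty$, and with
\[
t_i=\theta_iT+\sqrt T,\qquad b_k=T^{-1}\exp\big(s_k+T(S_k(\tau)-S_k(\nu))\big).
\]
These constants $b_k$ are admissible for large $T$, because $S_k(\tau)\le S_k(\nu)$. For fixed $l$ and $T\to\infty$, the period is $T+o(T)$. Moreover, for every $k$, free or rigid,
\[
T^{-1}\log|c_k|\to S_k(\tau)+S_k(\nu_l)-S_k(\nu).
\]
Choose $T=T_l$ large enough. Then Lemma \ref{newton} gives $\chi(o_l)\to\tau$.\qed

\paragraph{Proof of Corollary \ref{sinks}:}
Assume 1. By Theorem \ref{main}, some $\tau\in\cP(\Gamma)$ has no positive coordinate. Then $S_m(\nu)=S_m(\tau)\le0$ for a convex combination $\nu$ of the vectors $\chi(\sigma_i)$, and 2 follows.

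Assume 2. After lowering the exponents of $\sigma$ slightly and applying Lemma \ref{restore}, we may suppose that $\nu=\chi(\sigma)$ satisfies $S_m(\nu)<0$. Let $\tau_j=S_m(\nu)/m$ for $j\le m$, and $\tau_j=\nu_j$ for $j>m$. This vector is non-increasing and negative. It satisfies \eqref{polytope} because the indices $1,\dots,m-1$ are free. Part 2 of Theorem \ref{main} gives the attracting orbits.\qed

\paragraph{Proof of Theorem \ref{exact}:}
The set $I=I(\nu)$ consists of free indices, and it is an interval because $S_k(\nu)$ is concave in $k$. Since $Q(0)\ne0$, the consecutive powers $z^{d-k}$, $k\in I$, form a basis of $\R[z]/(Q)$. Put $b_k=0$ for free $k\notin I$. There are then unique linear functions $b_k$, $k\in I$, of the rigid coefficients such that $\sum_k(-1)^kc_kz^{d-k}$ is divisible by $Q$ when $c_k=b_k$ for all free $k$.

Replace $X$ by a prepared field so close to it that the strict inequalities defining $I$ persist, and choose $t_i$ as in the proof of part 2 of Theorem \ref{main}. For $k\in I$ and $j$ rigid we have $s_k-s_j\to+\infty$ as $T\to\infty$. So the functions $b_k$ are admissible for large $T$, and Proposition \ref{key} applies.\qed

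\paragraph{Construction of Example \ref{network}:}
On the sphere $S^2$ take a vector field with two saddle equilibria $P$ and $P'$, one connection $\beta_0$ from $P$ to $P'$, and two connections $\beta_1$, $\beta_2$ from $P'$ to $P$. Extend it to a neighborhood of $S^2\times\{0\}$ in $S^2\times\R^3$ by $\dot y=(B(x)-\kappa\,\mathrm{Id})y$, and then to a compact manifold. We take $B=\diag(1,0,-1)$ except near one point of $\beta_1$ and one point of $\beta_2$. There we choose $B$ so that the transition matrix in the variable $y$ has $\Delta_1=0\ne\Delta_2$ along $\beta_1$, and $\Delta_2=0\neq\Delta_1$ along $\beta_2$.

For large $\kappa$, the last three coordinates of $\chi(P)$ and $\chi(P')$ are $1-\kappa$, $-\kappa$, $-1-\kappa$. The index $1$ is rigid, while $\beta_1$ makes the index $2$ free and $\beta_2$ makes the index $3$ free. So $\cP$ contains a vector with $\tau_2=\tau_3=\tau_4=-\kappa$.

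For large $\kappa$ the sphere is also normally attracting. It therefore persists under $C^1$ perturbations and contains all nearby periodic orbits \cite{HPS}. A periodic orbit on a sphere meets a transversal segment at most once. Hence a periodic orbit near the network follows $\beta_0$ once, and it follows only one of $\beta_1$ and $\beta_2$. Part 1 of Theorem \ref{main}, applied to the two cycles, shows that every limit of exponents has $\tau_4=-1-\kappa$ or $\tau_2=1-\kappa$.\qed

\section{Proof of Proposition \ref{key}}\label{s.key}

We first describe the possible deformations of one connection. Let it go from $\sigma$ to $\sigma'$, and choose points $p$ and $q$ on it, in the local unstable and local stable manifolds of the linear charts. Let $x$ be the vector $X(p)$ if $\sigma$ is an equilibrium, and the position of $p$ on the cross-section if $\sigma$ is periodic. Define $y$ in the same way from $q$. Thus $x$ lies in the unstable space of $\sigma$ and $y$ lies in the stable space of $\sigma'$.

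If $\sigma$ is an equilibrium with $u$ unstable directions, take as pivot the last non-zero coordinate $x_a$, so that $a\le u$. If $\sigma'$ is an equilibrium with $u'$ unstable directions, take as pivot the first non-zero coordinate $y_b$, so that $b>u'$. Let $L$ be the matrix of $\psi:N_p\to N_q$ in the normal bases.

We call \emph{datum} any triple $(x,y,L)$ near this one, with $x$ in the unstable space and $y$ in the stable space. The pivots $a$ and $b$ are kept fixed. For a datum and $1\le k\le d$ put
\[
\delta_k=e^*_{[\hk]}\big(I_k(y)\circ\wedge^kL\circ O_k(x)\,e_{[\hk]}\big),
\]
where $\hk$ refers to $\sigma'$ on the left and to $\sigma$ on the right. Always $\delta_d\neq0$. By \eqref{transverse}, an index $k$ at which all saddles have a gap is free exactly when $\delta_k=0$ for the original datum of some connection.

\begin{lemma}\label{unfold}
Let $Z$ be the set of indices $k$ with $\delta_k=0$ at the original datum, and let $J\subset Z$. Arbitrarily close to the original datum there is one at which $\delta_k=0$ exactly for $k\in J$, and at which the differentials of $\delta_k$, $k\in J$, are linearly independent.
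\end{lemma}

\begin{proof}
Put $J^+=\{a,\dots,u-1\}$ and $J^-=\{u',\dots,b-2\}$. At a periodic end, the corresponding set is empty. The coordinates $x_{k+1}$, $k\in J^+$, and $y_{k+1}$, $k\in J^-$, vanish at the original datum. They are the only coordinates of $x$ and $y$ that we will vary. Let $f_{[k]}$ be the exterior product of the first $k$ vectors of the normal basis, at either end. The definitions of $O_k$ and $I_k$ give the following.
\begin{itemize}
\item If $k\notin J^+$, then $O_k(x)e_{[\hk]}$ is a constant non-zero multiple of $f_{[k]}$. If $k\in J^+$, it is $\pm x_a^{-1}x_{k+1}f_{[k]}$ plus terms linear in $x_{k+2},\dots,x_u$. To see the latter, replace $e_a$ by $-x_a^{-1}\sum_{j\ne a}x_je_j$ in $e_{[k]}$.
\item If $k\notin J^-$, then $e^*_{[\hk]}\circ I_k(y)$ is a constant non-zero multiple of $f^*_{[k]}$. If $k\in J^-$, it is $\pm y_{k+1}f^*_{[k]}$ plus terms linear in $y_{u'+1},\dots,y_k$. To see the latter, expand $e^*_{[k+1]}(y\wedge\xi)$ in the coordinates of $y$.
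\end{itemize}
In particular $Z=J^+\cup J^-\cup J^0$, where $J^0$ consists of the indices $k\notin J^+\cup J^-$ with $\Delta_k(L)=0$. Apply Lemma \ref{bruhat} to $L$ and $J^0$. We obtain a family $L(\epsilon)$ for which $\Delta_k\ne0$ when $k\notin J^0$. The functions $\delta_k$, $k\in Z$, then have the following form, where $*$ denotes a non-zero coefficient:
\[
\delta_k=\begin{cases}
*\,\epsilon_k, & k\in J^0,\\
*\,x_{k+1}+(\text{linear in }x_j,\ j>k+1), & k\in J^+\setminus J^-,\\
*\,y_{k+1}+(\text{linear in }y_j,\ j\le k), & k\in J^-\setminus J^+,\\
\big(*\,x_{k+1}+(\text{linear in }x_j,\ j>k+1)\big)y_{k+1}+(\text{linear in }y_j,\ j\le k), & k\in J^+\cap J^-.
\end{cases}
\]
The coefficients depend on $\epsilon$, and in the last line those of the $y_j$ also depend on $x$.

Set $\epsilon=0$, and set $y_{k+1}=0$ for all $k\in J^-$. For $k\in J^+\cap J^-$ set $x_{k+1}=t^k$, with $t>0$ small. Then solve the equations $\delta_k=0$, $k\in J^+\setminus J^-$, for the remaining coordinates $x_{k+1}$, in decreasing order of $k$. The solutions are $O(t)$, and those with $k$ above the interval $J^+\cap J^-$ are zero.

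At the resulting datum all the $\delta_k$ with $k\in Z$ vanish. For small $t$, the coefficient of $y_{k+1}$ in the last line is non-zero. Order the variables as follows: first the $\epsilon_k$; then the $x_{k+1}$ with $k\in J^+\setminus J^-$, in decreasing order of $k$; then the $y_{k+1}$ with $k\in J^-$, in increasing order. The Jacobian matrix of $(\delta_k)_{k\in Z}$ with respect to these variables is triangular, with non-zero diagonal. So $(\delta_k)_{k\in Z}$ is a submersion at this datum. A further small displacement makes $\delta_k$ non-zero precisely for $k\notin J$.
\end{proof}

\paragraph{Closing the cycle:}
Choose a datum $(x_i,y_i,L_i)$ for each connection $\gamma_i$. From now on the subscript $i$ labels connections rather than coordinates. For each $i$ choose also a block diagonal matrix $g_i$ with the same block structure as the rotations of $\sigma_i$, having a block in $\mathrm{SL}_2(\R)$ for each rotation and $1$ elsewhere. Let $\lambda$ denote the whole collection of data and matrices $g_i$.

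Let $T_i$ be large admissible times such that $G_i=R(T_i)^{-1}g_i$ is close to the identity. In the splitting of the chart of $\sigma_i$ into unstable and stable spaces, put
\[
\zin_i=\big(g_i^{-1}e^{-T_i\alpha}x_i,\ y_{i-1}\big),\qquad
\zout_i=e^{T_i\alpha}g_i\,\zin_i=\big(x_i,\ e^{T_i\alpha}g_iy_{i-1}\big).
\]
As $T_i\to\infty$, these vectors tend to $y_{i-1}$ and $x_i$. Since $D(T_i)G_i\zin_i=\zout_i$, the field $X$ has a passage near $\sigma_i$ that goes from $G_i\zin_i$ to $\zout_i$. These vectors are velocities if $\sigma_i$ is an equilibrium, and in a linear chart a velocity determines the point. They are positions on the cross-section if $\sigma_i$ is periodic. The duration of the passage is $T_i$ in the first case and $T_i+O(1)$ in the second.

Assume that the data are close enough to the original ones. By Lemma \ref{join}, a small perturbation joins the end of the $i$-th passage to the beginning of the next one, with normal derivative equal to $L_i$ followed by the map induced by $G_{i+1}$. We take the $n$ supports to be disjoint, each one a small neighborhood of a point of $\gamma_i$ between the two chosen points. The passages converge to the tails of the connections, so they avoid the supports.

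We obtain $Y\in\cU$ with a periodic orbit that is $\varepsilon$-close to $\Gamma$, follows each connection once, and has period $\sum T_i+O(1)$. Its monodromy is conjugate to
\[
B(\lambda)=\Psi_1L_n\cdots\Psi_3L_2\Psi_2L_1 ,
\]
where $\Psi_i$ is the map induced by $e^{T_i\alpha}g_i$ from the quotient by $\zin_i$ to the quotient by $\zout_i$. For a periodic saddle, $\Psi_i=e^{T_i\alpha}g_i$.

\paragraph{The leading terms:}
Let $V_{i,k}$ be the span of $e_{[\hk]}$ if $\sigma_i$ has a gap at $k$ or if $k=d$. Otherwise let it be the span of $e_{[\hk]}$ and $e_{[\hk-1]}\wedge e_{\hk+1}$. As $T_i\to\infty$, the map $e^{-T_iS_k(\chi(\sigma_i))}\wedge^{\hk}e^{T_i\alpha}$ tends to the coordinate projection onto $V_{i,k}$.

The blocks of $g_i$ have determinant one. So $g_i$ acts on $V_{i,k}$ by a matrix $g_{i,k}$ which is $1$ in the first case, and which is the block of $g_i$ at the coordinates $\hk,\hk+1$ in the second. Each $2\times2$ block of $g_i$ occurs in this way for exactly one $k$.

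Let $K_{i,k}:V_{i,k}\to V_{i+1,k}$ be the restriction of $I_k(y_i)\circ\wedge^kL_i\circ O_k(x_i)$, followed by the coordinate projection. Its upper left entry is the number $\delta_{i,k}$ of the $i$-th datum. By \eqref{quotient},
\begin{equation}\label{limit}
e^{-\sum_iT_iS_k(\chi(\sigma_i))}\,c_k(B(\lambda))\longrightarrow
\Phi_k(\lambda):=\tr\big(g_{1,k}K_{n,k}\cdots g_{3,k}K_{2,k}\,g_{2,k}K_{1,k}\big)
\end{equation}
as $\min T_i\to\infty$, uniformly for $\lambda$ in a compact set. If all saddles have a gap at $k$, or if $k=d$, then $\Phi_k=\prod_i\delta_{i,k}$.

\paragraph{Choice of the parameters:}
We claim that there is a parameter $\lambda_0$, whose data are arbitrarily close to the original ones and whose matrices $g_i$ are block rotations, with the following properties: $\Phi_j(\lambda_0)\ne0$ for rigid $j>0$, and the map $\Phi=(\Phi_k)_{k\ \mathrm{free}}$ vanishes and is a submersion at $\lambda_0$.

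First consider the free indices $k$ at which all saddles have a gap. For each of them choose one connection $i(k)$ whose original datum has $\delta_k=0$. By Lemma \ref{unfold}, we can choose the data so that the only vanishing numbers $\delta_{i,k}$ are the $\delta_{i(k),k}$, and so that their differentials are independent. Then $\Phi_j\ne0$ for rigid $j>0$. The functions $\Phi_k$ for the indices under consideration vanish, have independent differentials, and do not depend on the $g_i$.

Now let $k$ be an index at which some saddle $\sigma_h$ has no gap. Write $\Phi_k=\tr(g_{h,k}W)$, where the $2\times2$ matrix $W$ is the product of the other factors in \eqref{limit}, in cyclic order. All the $\delta_{i,k}$ are non-zero, so each $K_{i,k}$ sends the first basis vector to a non-zero vector. Choose the rotations $g_{i,k}$, $i\ne h$, so that they bring these vectors back to the first axis. Then $W\ne0$.

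For a rotation $g$, the number $\tr(gW)$ is a linear combination of the cosine and the sine of its angle. It therefore vanishes for some rotation $g=g_{h,k}$. The function $g\mapsto\tr(gW)$ on $\mathrm{SL}_2(\R)$ has non-zero differential at this point. Otherwise $gW$ would be a scalar matrix of trace zero, that is, zero. The blocks $g_{i,k}$ do not affect $\Phi_{k'}$ for $k'\neq k$. Hence the Jacobian matrix of $\Phi$ is block triangular and has full rank. This proves the claim.

\paragraph{Conclusion:}
By the claim, there are $\rho>0$ and a continuous map $\zeta\mapsto\lambda(\zeta)$, defined on the cube $|\zeta_k|\le\rho$ ($k$ free) and with values close to $\lambda_0$, such that $\Phi(\lambda(\zeta))=\zeta$. For small $\rho$, the functions $\Phi_j$ with $j>0$ rigid stay away from zero on its image.

By property 3 of prepared fields, there is $C_0$ such that each interval $[t_i,t_i+C_0]$ contains an admissible time $T_i$ with $R(T_i)$ close to the block rotation $g_i$ of $\lambda_0$. With these times the closing construction applies to every $\lambda(\zeta)$, provided that the $t_i$ are large.

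Put $s'_k=\sum_iT_iS_k(\chi(\sigma_i))$, which differs from $s_k$ by a bounded amount. By \eqref{limit}, if $C$ is large and all $t_i\geq C$, then the rigid coefficients of $B(\lambda(\zeta))$ satisfy the required bounds, and
\[
|e^{-s'_k}c_k-\zeta_k|\le\rho/2\quad\text{for free }k .
\]
If $\eta$ is small, then also $|e^{-s_k'}b_k|\le\rho/2$, where $b_k$ is evaluated at the rigid coefficients of $B(\lambda(\zeta))$. So the continuous map
\[
\zeta\longmapsto\big(\zeta_k-e^{-s'_k}c_k+e^{-s'_k}b_k\big)_{k\ \mathrm{free}}
\]
sends the cube into itself. By Brouwer's theorem it has a fixed point. At that point $c_k=b_k$ for every free $k$, and the corresponding vector field $Y$ has the required periodic orbit.\qed

\end{document}
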